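\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{question}[lemma]{Question}

\begin{document}

\title{Simple groups with asymptotic Burnside laws of small exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every integer $n\ge 5$ we construct a two-generated simple group which contains a non-abelian free subgroup and satisfies $x^n=1$ with limit probability $1$ on the balls of each of its Cayley graphs. In the same group, every finitely supported non-degenerate random walk almost surely visits only solutions of $x^n=1$ from some time on. The group can be chosen to have property (T). Goffer, Greenfeld and Olshanskii obtained a group with a free subgroup and an asymptotic Burnside law for sufficiently large odd $n$, with balls taken in one generating set. Our proof makes no use of infinite Burnside groups, and it covers the exponent $6$, for which none exist.
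\end{abstract}

\maketitle

\section{Introduction}

A group satisfies the law $w$, where $w$ is a non-trivial word, if $w$ becomes trivial whenever its letters are replaced by group elements. This paper is about the Burnside laws $x^n=1$, and about groups in which they hold for almost all elements. On an infinite finitely generated group $G$, `almost all' refers to a sequence of probability measures $\mu_k$. The law holds with \emph{limit probability $1$} if $\mu_k(\{g: g^n=1\})\to 1$. There are two standard choices.

\begin{itemize}
\item \textbf{Uniform measures on balls.} For a finite symmetric generating set $Y$, let $U_Y(R)$ be the uniform measure on the elements of $Y$-length at most $R$.
\item \textbf{Random walks.} Let $X_k=\xi_1\cdots\xi_k$, where the steps $\xi_i$ are independent and identically distributed. The walk is \emph{non-degenerate} if the possible steps generate $G$ as a semigroup. Its moments are those of the word length of $\xi_1$.
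\end{itemize}

Amir, Blachar, Gerasimova and Kozma \cite{ABGK} studied laws along finitely supported lazy random walks. They proved that a group satisfying $x^2=1$ with positive probability is virtually abelian, and that a group satisfying $x^3=1$ with limit probability $1$ satisfies it identically. They left higher powers open. For all sufficiently large odd $n$, Goffer, Greenfeld and Olshanskii \cite{GGO} (see also \cite{GG}) constructed a group with a free subgroup in which $x^n=1$ has limit probability $1$ for the balls of one generating set and for all non-degenerate random walks. Related examples, also for large odd $n$, were found independently by Atabekyan, Bayramyan and Mikaelian \cite{AB,ABM}.

The groups of \cite{GGO,ABM} map onto infinite free Burnside groups, and the theory of those groups supplies the probability estimates. That theory needs large exponents (see \cite{ART,JR} for recent bounds), and every finitely generated group of exponent $6$ is finite \cite{Hall}. This suggests the following question.

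\begin{question}
For which $n$ can a group with a free subgroup satisfy $x^n=1$ with limit probability $1$, regardless of the generating set? Must such a group have an infinite quotient of exponent $n$?
\end{question}

We answer the first part for all $n\ne4$, and the second part in the negative.

\begin{mainthm}[Simple asymptotic Burnside groups]\label{thm:A}
Let $n\ge5$ be an integer. There is a two-generated simple group $G$, containing a non-abelian free subgroup, with the following properties.
\begin{enumerate}
\item For every finite symmetric generating set $Y$ of $G$ and all sufficiently large $R$,
\[ \Pr_{U_Y(R)}(x^n=1)\ \ge\ 1-e^{-R/\log R}. \]
\item For every non-degenerate random walk on $G$ with a finite moment of some order $p>1$, almost surely $X_k^n=1$ for all but finitely many $k$.
\end{enumerate}
\end{mainthm}

\begin{mainthm}[Quotients of hyperbolic groups]\label{thm:B}
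The group in Theorem \ref{thm:A} can be chosen to be a quotient of any given non-elementary torsion-free hyperbolic group. In particular, it can have Kazhdan's property (T).
\end{mainthm}

By the results of \cite{ABGK} quoted above, Theorem \ref{thm:A} fails for $n\le3$. We do not know whether it holds for $n=4$. Nor do we know whether the moment hypothesis can be removed; for large odd exponents, the group of \cite{GGO} needs no such hypothesis.

The construction imposes $w^n=1$ on every long word $w$ which has no long, approximately repeated subword and which avoids a fixed free subgroup. We want genuine limits, rather than the upper limits used as the definition in \cite{ABGK}, so relators of every large length are needed. They satisfy no classical small cancellation condition, since a typical long relator contains many short ones.

Two ideas replace such a condition. First, a position in $w$ occurs $n$ times on a cell labelled $w^n$. Following these occurrences from cell to cell in a diagram produces a \emph{track}. The absence of repetitions makes a track a planar bipartite graph without empty bigons, and for $n>4$ Euler's formula forces it to have many loose ends. Second, this argument needs the cells to be much larger than the hyperbolicity constant of the group defined by the shorter relators. The presentation has no such gap between scales, but a pigeonhole argument finds a sufficient substitute in each individual diagram.

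Graded presentations, contiguity subdiagrams (our bands) and the method of finding them with a shortest system of cuts are due to Olshanskii \cite{OlBook,Ol91,Ol93}. Tracks resemble the walls of Wise \cite{Wise}. Sections \ref{sec:constr}--\ref{sec:diagrams} construct the group and develop its geometry. Section \ref{sec:walks} treats random walks and simplicity, and Section \ref{sec:balls} treats balls.

\section{Groups with generic periods}\label{sec:constr}

\subsection{The initial group}
Fix $n\ge5$ and a non-elementary torsion-free hyperbolic group $\Gamma$. By \cite[Theorem 2]{Ol93}, every non-cyclic subgroup of $\Gamma$ maps onto some non-elementary torsion-free hyperbolic quotient of $\Gamma$. Hence $\Gamma$ has such a quotient $G(0)$ which is generated by two $n$-th powers. By \cite[Theorem C]{Kap}, every non-cyclic subgroup of $G(0)$ contains a free group of rank two which is malnormal and quasiconvex in $G(0)$. Fix such a subgroup $H\ne G(0)$. Fix also a finite symmetric generating set $S$ of $G(0)$ with $1\in S$, and a letter $y\in S\setminus H$. The image of $H$ in a quotient is again denoted by $H$.

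\subsection{Words and parameters}
Words over $S$ need not be reduced, and a subword always comes with its position. We write $|u|$ for the number of letters of $u$, and $\|u\|$ for its word length in the group under discussion. We write $u\approx_\rho v$ if $u=cvd$ in that group, with $\|c\|,\|d\|\le\rho$. Put
\[ Q(t)=\log\log t,\qquad q(t)=\log\log Q(t). \]
When a scale $t$ is fixed we abbreviate these to $Q$ and $q$. The symbol $\varepsilon$ stands for any quantity bounded by $q^{O(1)}e^{-q}$; for example, $1/Q\le\varepsilon$. Until Section \ref{sec:walks}, implied constants depend only on $n$. The integer $r_0$ below is chosen last, large in terms of these constants and of $G(0),S,H$. All scales are at least $\sqrt{r_0}$, so $q$ exceeds any given constant.

\subsection{The presentation}
\begin{definition}
Consider a quotient of $G(0)$. A word $w$ is \emph{$(\sigma,\kappa)$-aperiodic} in it if there are no non-overlapping subwords $u,v$ of $w$, with $v$ possibly empty, such that
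\[ |u|>\sigma\quad\text{and}\quad u\approx_{|u|/\kappa}v^{\pm1}. \]
A word $w$ of length $r\ge r_0$ is \emph{generic} if it is $(r/Q(r)^2,q(r))$-aperiodic and no subword $u$ with $|u|>r/Q(r)^2$ satisfies $u\approx_{|u|/q(r)}h$ with $h\in H$.
\end{definition}

Taking $v$ empty, we see that the subwords of a $(\sigma,\kappa)$-aperiodic word satisfy
\begin{equation}\label{eq:qg}
\|u\|>|u|/\kappa\quad\text{whenever } |u|>\sigma .
\end{equation}

Let $G(r)=G(0)$ for $r<r_0$. For $r\ge r_0$, the \emph{periods of rank $r$} are all the words of length $r$ which are generic in $G(r-1)$. The group $G(r)$ is the quotient of $G(r-1)$ by their $n$-th powers. For real $t$ put $G(t)=G(\lfloor t\rfloor)$. Let $G$ be the direct limit of these groups. A word which is generic in $G$ is generic in each $G(r)$, and therefore
\begin{equation}\label{eq:law}
w^n=1\text{ in }G\text{ for every word $w$ which is generic in }G.
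\end{equation}
We also note that a subword of a period of rank at most $t$ is $(s,q)$-aperiodic in $G(s)$ for every $s\ge t/Q^2$. This is vacuous if the rank is at most $s$, and otherwise it follows from the definition.

\section{Geometric preliminaries}

We use the Morse lemma in the following quantitative form \cite{GS}. In a $\delta$-hyperbolic space, a $(\kappa,\sigma)$-quasigeodesic is at Hausdorff distance $O(\kappa^2(\delta+\sigma))$ from any geodesic with the same endpoints.

\subsection{A criterion for hyperbolicity}
Let $\phi,\psi$ be $1$-Lipschitz real functions on a quotient of $G(0)$. For an edge path $\gamma=(x_0,\dots,x_l)$ in its Cayley graph put
\[ I(\gamma)=\sum_{j=1}^l \frac{\phi(x_{j-1})+\phi(x_j)}2\,\bigl(\psi(x_j)-\psi(x_{j-1})\bigr). \]
This is a linear function of the $1$-chain $\gamma$. Call $\gamma$ \emph{admissible} if it is closed, or if its endpoints lie in $H$ and $\phi$ vanishes on $H$. Admissible paths satisfy $|I(\gamma)|\le|\gamma|^2$. The quotient has \emph{property $\mathcal I(A)$} if $|I(\gamma)|\le A|\gamma|$ for all $\phi,\psi$ and all admissible $\gamma$. The next lemma is a version of the isoperimetric criterion for hyperbolicity.

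\begin{lemma}\label{lem:criterion}
If $A\ge1$ and $\mathcal I(A)$ holds, then the Cayley graph is $O(A)$-hyperbolic and $H$ is $O(A)$-quasiconvex.
\end{lemma}

\begin{proof}
Let $Z$ be either $H$ or the vertex set of a $(3,0)$-quasigeodesic edge path. If $\phi$ vanishes on $Z$ and $\gamma$ has its endpoints in $Z$, then $|I(\gamma)|\le4A|\gamma|$. In the second case this follows by closing $\gamma$ up along $Z$.

Consider a geodesic with endpoints in $Z$, and a vertex $x$ on it at maximal distance $a$ from $Z$. Let $x_-,x_+$ be its vertices at distance $2a$ on either side of $x$, or its endpoints if these come first. Prolong $[x_-,x_+]$ to $Z$ by shortest paths. The resulting path $\gamma$ has length at most $6a$. For $\phi=(a-d(x,\cdot))_+$ and $\psi=d(x_-,\cdot)$ we have $I(\gamma)=a^2$. Thus $a\le24A$, which gives the quasiconvexity of $H$.

Given a geodesic triangle $x_1x_2x_3$, let $z$ be a vertex of $[x_1,x_2]$ nearest to $x_3$. Then $Z=[x_1,z]\cup[z,x_3]$ is a $(3,0)$-quasigeodesic, so $[x_1,x_3]$ lies within $24A$ of $Z$. By the usual connectedness argument, $Z$ lies within $O(A)$ of $[x_1,x_3]$. The same applies to $x_2$, so the triangle is $O(A)$-slim.
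\end{proof}

\subsection{Polygons}
The following is a variant of the polygon lemma of \cite{Ol91}.

\begin{lemma}\label{lem:polygon}
Let $P$ be a geodesic $k$-gon in a $\delta$-hyperbolic graph, $\delta\ge1$. There are $O(k)$ mutually unlinked pairs of subpaths of $P$ such that:
\begin{enumerate}
\item the subpaths are disjoint, each lies in the interior of a side, and together they cover all but $O(k\delta)$ edges of $P$;
\item the two subpaths of a pair have equal length, and they stay $O(\delta)$-close when traversed in opposite directions.
\end{enumerate}
\end{lemma}

\begin{proof}
Let the corners be $o=x_0,x_1,\dots,x_k=o$. Take Gromov products at $o$ and put $g_i=(x_i|x_{i+1})$. Give the side $[x_i,x_{i+1}]$ a height function which falls with slope one from $d(o,x_i)$ to $g_i$ and then rises with slope one to $d(o,x_{i+1})$. A point of height $z$ on the falling (respectively, rising) part is $O(\delta)$-close to the point at distance $z$ from $o$ on $[o,x_i]$ (respectively, $[o,x_{i+1}]$).

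Split the integer interval $[0,k]$ recursively. An interval $J=[i,j]$ with $i<j$ has children $[i,p]$ and $[p+1,j]$, where $p\in[i,j-1]$ minimizes $g_p$; put $a_J=g_p$. For $J=\{i\}$ put $a_J=d(o,x_i)$. Let $b_J$ be the value of $a$ at the parent of $J$, with $b_J=0$ at the root, and let $c_J=(x_i|x_j)$. If $J$ contains $0$ or $k$, then $a_J=b_J=0$. Otherwise $b_J=\max(g_{i-1},g_j)\le a_J$, and we pair the heights $[b_J,a_J]$ on the rising part before $x_i$ with the same heights on the falling part after $x_j$. These pairs are unlinked and cover $P$.

Paired points of height at most $c_J$ are $O(\delta)$-close. Discard the other heights, which form a set of measure $(a_J-c_J)_+-(b_J-c_J)_+$. If $J$ has children $J',J''$, hyperbolicity gives $c_J\ge\min(c_{J'},a_J,c_{J''})-O(\delta)$. Hence
\[ (a_J-c_J)_+\le(b_{J'}-c_{J'})_++(b_{J''}-c_{J''})_++O(\delta). \]
Since $a_J=c_J$ for singletons, the discarded measures sum to $O(k\delta)$. Finally, trim each subpath by $O(1)$ to obtain disjoint edge paths, and drop the empty pairs.
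\end{proof}

\subsection{Diagrams}
Let $K(t)$ be the presentation complex of $G(t)$ over $S$. A \emph{diagram} $\Delta$ is a disc or an annulus with finitely many disjoint discs, called \emph{cells}, in its interior, together with a map from the complement of the open cells to $K(0)$. Each component of $\partial\Delta$ reads a word, and the boundary of each cell reads $w^{n}$ for a period $w$. (The inverse of a period is a period, so orientation does not matter.) The \emph{rank} of this cell is $|w|$, and the rank of $\Delta$ is the largest rank of a cell. If it is at most $t$, the map extends to $\Delta\to K(t)$, so paths between vertices have values in $G(t)$. A word is trivial in $G(t)$ exactly when it bounds a disc diagram of rank at most $t$.

The \emph{type} of $\Delta$ lists the number of cells of each rank. Types are well ordered lexicographically, higher ranks first. A diagram is \emph{reduced} if there is no subdisc, with boundary disjoint from the cells, which contains a cell of some rank $r$ and has boundary trivial in $G(r-1)$. Refilling such a subdisc lowers the type. So a diagram of rank at most $t$ can be made reduced without raising its type, and without changing its boundary or the values in $G(t)$ of paths between boundary vertices.

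The boundary $\partial\Delta$ will always be divided into at most six \emph{sides}. Some sides whose labels lie in $H\le G(0)$ may be designated \emph{$H$-sides}. We denote by $\ell$ the total length of the other sides. We write $W(a,b]$ for the sum of the ranks of all cells with rank in $(a,b]$, and similarly $W(a,\infty)$.

\subsection{Bands}
Suppose that $G(s)$ is $\delta$-hyperbolic, $\delta\ge1$. Let $m=m(s)$ be the number of cells of rank greater than $s$, and let $\Sigma$ be $\Delta$ with the interiors of these cells removed. Then $\Sigma$ maps to $K(s)$. Divide the boundary of each removed cell into $n$ sides, each reading its period. We \emph{straighten} $\Sigma$ by a homotopy which replaces the label $u$ of each side by a word $\hat u$ that is geodesic in $G(s)$ and equal to $u$ there. We use the same word on all $n$ sides of a cell. All sides are oriented as parts of $\partial\Sigma$.

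A \emph{band} is a rectangle embedded in $\Sigma$ which meets $\partial\Sigma$ in two opposite edges, its \emph{feet}. The feet are subpaths of the interiors of sides and have equal positive length. Corresponding vertices of the feet are called \emph{partners}, and we require the \emph{rung} joining them across the rectangle to have a value of length $O(\delta)$ in $G(s)$. Passing to partners reverses the orientation of $\partial\Sigma$.

\begin{lemma}\label{lem:bands}
There is a system of $O(m+1)$ disjoint bands whose feet cover all but $O(\delta(m+1))$ edges of $\partial\Sigma$.
\end{lemma}

\begin{proof}
Consider graphs $T\subset\Sigma$ which meet $\partial\Sigma$ only in vertices, and which become a tree containing all components of $\partial\Sigma$ when each of these is collapsed to a point. Consider also homotopies of the map, relative to $\partial\Sigma$, after which each edge of $T$ reads a possibly empty word. Choose the graph and the homotopy so as to minimize the total length of these words. After deleting leaves and suppressing vertices of degree two off $\partial\Sigma$, the graph has $O(m+1)$ edges. They are geodesic by minimality.

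Cutting along $T$ gives a disc whose boundary lifts to a geodesic polygon with $O(m+1)$ sides. Apply Lemma \ref{lem:polygon}, and join the pairs by disjoint rectangles in the disc. Suppose that a rectangle joins an arc $\alpha\subset T$ to $\partial\Sigma$. Deleting the interior of $\alpha$ splits the tree in two, and one of the two extreme rungs of the rectangle reconnects it. After a homotopy inside the disc, this rung reads a word of length $O(\delta)$. Minimality gives $|\alpha|=O(\delta)$. Hence the rectangles with both feet on $\partial\Sigma$ form the required system.
\end{proof}

\subsection{Planar graphs}
Dvo\v r\'ak and Sereni \cite{DS} proved that every finite planar graph has a random set of vertices, containing each vertex with probability at most $1/a$, whose removal leaves treedepth bounded in terms of $a$. A graph of treedepth $d$ has no simple path with $2^d$ vertices. Taking $a=100n$ gives the following.

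\begin{lemma}[\cite{DS}]\label{lem:fragile}
There is $M=M(n)$ such that, from every finite planar graph with non-negative vertex weights, one can delete vertices carrying at most a fraction $1/(100n)$ of the weight so that no simple path with $M$ edges remains.
\end{lemma}

\section{Diagrams over the presentation of $G$}\label{sec:diagrams}

\subsection{The inductive statements}

\begin{proposition}\label{prop:groups}
For every $t\ge\sqrt{r_0}$ the following hold in $G(t)$.
\begin{enumerate}[label=(\alph*)]
\item Property $\mathcal I(q^4t)$ holds. Consequently $G(t)$ is $q^5t$-hyperbolic and $H$ is $q^5t$-quasiconvex.
\item If $u^{-1}cu=c'\ne1$, then some element of $\langle c\rangle u$ has length at most $q^5(\|c\|+\|c'\|)$.
\item If $hch'c'=1$ with $h,h'\in H$ and $c\notin H$, then $\|h\|\le q^5(\|c\|+\|c'\|)$.
\end{enumerate}
\end{proposition}

Given $t$ and a diagram, we may designate up to four of the sides which are not $H$-sides as \emph{aperiodic sides}. Their labels must be $(s,q)$-aperiodic in $G(s)$ for all $s\in[t/Q^2,t/Q]$. The remaining sides are \emph{ordinary}, and $\ell_0\le\ell$ is their total length.

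\begin{proposition}\label{prop:diagrams}
Let $\Delta$ be a reduced diagram and let $t\ge r_0$. There is $s\in[t/Q^2,t/Q]$ such that
\begin{equation}\label{eq:iso}
W(s,t]\le q^3\bigl(\ell+W(t,\infty)\bigr),
\end{equation}
and such that, if $\Delta$ has rank at most $t$, also
\begin{equation}\label{eq:good}
s\,m(s)\le q^{40}e^{-q}\ell,\qquad W(s,t]\le q^2\ell_0+q^{40}e^{-q}\ell .
\end{equation}
\end{proposition}

We call such an $s$ a \emph{good scale}. Taking $t$ to be the rank in \eqref{eq:iso}, we get:
\begin{equation}\label{eq:rank}
\text{if a reduced diagram has cells and its rank is $t$, then } t\le q(t)^3\ell .
\end{equation}

For $t<r_0$ we have $G(t)=G(0)$. There the three assertions of Proposition \ref{prop:groups} are standard, with a constant in place of $q^4t$ and $q^5$. Part (a) follows from the linear isoperimetric inequality and the quasiconvexity of $H$. Part (b) holds because conjugators can be chosen of linear length, the centralizer of $c$ is generated by a maximal root $z$, and $\|z^j\|\le \mathrm{const}\cdot\|c\|$ when $c=z^k$ and $0\le j\le k$. Part (c) holds because distinct cosets of $H$ have uniformly bounded projections to one another.

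Now fix an integer $i\ge r_0$ and assume Proposition \ref{prop:groups} at all scales less than $i$. We prove Proposition \ref{prop:diagrams} for diagrams of rank at most $i$, by induction on the type. We then prove Proposition \ref{prop:groups} for $i\le t<i+1$. Throughout, $s\in[t/Q^2,t/Q]$ and $\delta=q^5s$, where $q=q(t)$.

\subsection{Aperiodic geodesics}

\begin{lemma}\label{lem:clean}
Let $s<i$, and let $w$ be $(s,q)$-aperiodic in $G(s)$. Let $\rho\ge\delta$, and let $u$ be a subword of $\hat w$ with $|u|\ge q^4\rho$. The following hold in $G(s)$.
\begin{enumerate}[label=(\roman*)]
\item If $v$ is a subword of $\hat w$ separated from $u$ by at least $|u|$ letters, then $u\not\approx_\rho v^{\pm1}$.
\item If $w$ is a period of rank in $(s,t]$, then $u\not\approx_\rho h$ for all $h\in H$.
\item If $|u|\ge q^{10}\rho$ and $\|c\|,\|u^{-1}cu\|\le\rho$, then $c=1$.
\end{enumerate}
\end{lemma}

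\begin{proof}
By \eqref{eq:qg} and the Morse lemma, $u$ and $v$ lie within $O(q^2\delta)$ of subpaths $u_0,v_0$ of $w$, and so do their endpoints. These subpaths do not overlap, and $|u_0|\ge|u|/2>s$. Since $\rho+O(q^2\delta)\le|u_0|/q$, parts (i) and (ii) follow from the definitions.

For (iii), suppose that $c\ne1$. By slimness of quadrilaterals, $\|u_1^{-1}cu_1\|=O(\rho)$ for each prefix $u_1$ of $u$. By Proposition \ref{prop:groups}(b), each prefix lies within $\rho'=O(q^5\rho)$ of $\langle c\rangle$. Write $u=u_1u_2$ with $|u_1|=\lfloor|u|/3\rfloor$, and choose $a,b\in\langle c\rangle$ within $\rho'$ of $u_1$ and $u$ respectively. The point $z=a^{-1}b=ba^{-1}$ satisfies
\[ d(1,z)\le|u_2|+2\rho',\qquad d(z,u)\le|u_1|+2\rho'. \]
So it is $O(\rho')$-close to the vertex of the geodesic $u$ at distance $|u_2|$ from $1$. The suffix $v$ of $u$ of length $|u_1|$ therefore satisfies $v\approx_{O(\rho')}z^{-1}b=a\approx_{\rho'}u_1$. This contradicts (i).
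\end{proof}

\subsection{Tracks}

\begin{lemma}\label{lem:tracks}
Let $\Delta$ be reduced of rank at most $i$, and assume Proposition \ref{prop:diagrams} for smaller types. For all $t\ge r_0$ and $s\in[t/Q^2,t/Q]$,
\[ W(s,t]\le q^2\bigl(\ell_0+W(t,\infty)\bigr)+q^{30}s\,m(s). \]
\end{lemma}

\begin{proof}
We may assume that $m\ge1$, so $s<i$. Straighten at scale $s$ and take the bands of Lemma \ref{lem:bands}. Give each cell of rank in $(s,t]$ the weight $|\hat w|$, where $w$ is its period, and let $\widehat W$ be the total weight. By \eqref{eq:qg}, $W(s,t]\le q\widehat W$. Apply Lemma \ref{lem:fragile} to the planar graph formed by these cells and the bands between them. Call the cells which are not deleted \emph{live}. Put
\[ L=\lceil q^{11}\delta\rceil,\qquad L_1=\lceil q^{12}L\rceil . \]

\textbf{Step 1: nodes.}
A \emph{node} is a live cell together with a position $0\le x<|\hat w|$. Its \emph{legs} are the $n$ vertices at position $x$ on the sides of the cell. A \emph{terminal} is a vertex of an aperiodic side of $\partial\Delta$. Form a graph on the nodes and terminals, with one edge for each rung joining a leg to a leg or to a terminal.

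A vertex of $\partial\Sigma$ is \emph{deep} if it lies in a foot, at distance at least $L_1$ from both ends of that foot. A node $v$ is \emph{robust} if all legs of all nodes within graph distance $M$ of $v$ are deep. Only $O(L_1m)$ vertices are not deep, and the graph has degree at most $n$. Hence only $O(L_1m)$ nodes are not robust.

We claim the following.
\begin{itemize}
\item[$(*)$] Suppose that two walks of length at most $M$ from a robust node end at positions $x,x'$ of the same cell, or of the same aperiodic side. Then their lengths have the same parity and $|x-x'|<2L$.
\end{itemize}
Indeed, a subword within $L_1$ of the starting position can be transported along both walks. Each step inverts it and changes it by $O(\delta)$ at the two ends. Suppose that $x\ge x'$. If the parities agree, the subwords at positions $[x,x+L]$ and $[x',x'+L]$ are related by $\approx_{q\delta}$. Lemma \ref{lem:clean}(i) then gives $x-x'<2L$. If the parities differ, the subword at $[x+L,x+2L]$ is related in this way to the inverse of the subword at $[x'-2L,x'-L]$. The same lemma forbids this.

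\textbf{Step 2: the track of a robust node.}
For a robust node $v$, choose a maximal subtree $\tau$ of the graph which contains $v$, has no terminals, and has at most one node in each cell. We call $\tau$ the \emph{track} of $v$. Its simple paths have fewer than $M$ edges, so all its legs are deep. A leg of $\tau$ is \emph{inner} if its partner lies on a live cell, \emph{terminal} if its partner lies on an aperiodic side, and \emph{loose} otherwise. By Lemma \ref{lem:clean}(ii) and the quasiconvexity of $H$, no partner lies on an $H$-side. So the partner of a loose leg lies on an ordinary side, a deleted cell, or a cell of rank greater than $t$.

Each foot contains at most one leg of $\tau$. If two legs have partners on the same aperiodic side, then by $(*)$ the partners lie in the same foot, and so the legs coincide. Thus $\tau$ has at most four terminal legs.

Consider an inner leg. By maximality, the cell containing its partner contains a node of $\tau$. By $(*)$, this node has a leg within $2L$ of the partner, hence in the same foot. The cells of $\tau$ and the bands containing its inner legs therefore form a connected plane multigraph $\bar\tau$, whose edge-ends are exactly the inner legs. By the parity statement in $(*)$, the graph $\bar\tau$ is bipartite.

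\textbf{Step 3: bigons.}
Consider a face of $\bar\tau$ of degree two which contains no component of $\partial\Delta$. We show that it has a loose leg on its boundary. Suppose not. It has no terminal leg either, since bands are disjoint. So it lies between two cells $\Pi,\Pi'$, with periods $w,w'$, and two bands. These bands contain consecutive legs $a_1,a_2$ of $\Pi$ and consecutive legs $b_1,b_2$ of $\Pi'$.

Let $c_j$ be the value in $G(s)$ of a path from $a_j$ to $b_j$ in the $j$-th band, so $\|c_j\|\le3L$. The arcs from $a_1$ to $a_2$ and from $b_1$ to $b_2$ along the face read cyclic shifts $A$ of $\hat w^{\pm1}$ and $A'$ of $(\hat w')^{\pm1}$. Let $u,u'$ be their prefixes of length $\lfloor L_1/2\rfloor$. The same words are read onward from $a_2$ and $b_2$. Sliding along the bands gives $\|u^{-1}c_ju'\|\le3L$ for $j=1,2$. Lemma \ref{lem:clean}(iii), applied to $c_2c_1^{-1}$, shows that $c_1=c_2$ in $G(s)$.

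Hence $Ac_1A'^{-1}c_1^{-1}$ bounds a disc diagram made of the cells inside the face and cells of rank at most $s$. By the Morse lemma, $A$ and $A'$ are conjugate in $G(s)$, by elements of length at most $L$, to cyclic shifts of $w^{\pm1}$ and $w'^{\pm1}$. So a conjugate of our word in $G(s)$ bounds a reduced diagram $\Delta'$ with six sides. Four of them are subwords of $w^{\pm1}$ and $w'^{\pm1}$, and two have length at most $5L$. The type of $\Delta'$ is smaller than that of $\Delta$, since $\Pi$ has been omitted.

Put $r=\max(|w|,|w'|)\ge L_1$. The perimeter of $\Delta'$ is at most $3r$. Suppose that $\Delta'$ has rank $t^*\ge r$. Then \eqref{eq:rank} gives $q(t^*)\le2q$. At scale $t^*$ the four subwords qualify as aperiodic sides, so \eqref{eq:good} gives
\[ t^*\le 40q^2L+r/2<r, \]
a contradiction. Therefore $A=c_1A'c_1^{-1}$ in $G(r-1)$. Join $\Pi$ to $\Pi'$ by an arc in the first band, pushed off the cells of rank at most $s$. A neighbourhood of the union is a subdisc with boundary value $A^nc_1A'^{-n}c_1^{-1}$, which is trivial in $G(r-1)$. It contains a cell of rank $r$. This is impossible because $\Delta$ is reduced.

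\textbf{Step 4: Euler's formula.}
Let $\bar\tau$ have $V$ vertices and $E$ edges, and let $\tau$ have $e$ loose legs. Suppose that $E\ge1$. There are $E-V+2$ faces, all of even degree. By Step 3, at most $e+2$ of them have degree two. Hence $2E\ge4(E-V+2)-2(e+2)$, that is, $2E\le4V-4+2e$. This also holds when $E=0$. Counting legs gives $nV\le2E+4+e\le4V+3e$. As $n\ge5$, we obtain
\begin{equation}\label{eq:euler}
V\le3e .
\end{equation}

\textbf{Step 5: summation.}
Choose a maximal family of tracks such that nodes of distinct tracks in a common cell are more than $4ML$ apart. We claim that each robust node $v'$ is within $6ML$, in its cell, of a node of the family. Its track $\tau'$ has a node within $4ML$ of a node of some $\tau$ in the family. Walk from there to $v'$ inside $\tau'$. At each step, the leg used and the corresponding leg of $\tau$ lie in one foot. By Step 2, the next node is again close to a node of $\tau$, and the distance has grown by at most $2L$. There are fewer than $M$ steps, so the claim follows.

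By \eqref{eq:euler}, there are thus at most $3(12ML+1)\sum e$ robust nodes, where the sum is over the family. The $2ML$-neighbourhoods of the loose legs of the family are disjoint and lie in feet. Counting their partners gives
\[ (4ML+1)\sum e\le\ell_0+\widehat W/100+nW(t,\infty). \]
There are at least $(1-1/(100n))\widehat W$ nodes. It follows that
\[ \widehat W\le10\bigl(\ell_0+nW(t,\infty)\bigr)+O(L_1m). \]
Since $W(s,t]\le q\widehat W$ and $L_1=O(q^{28}s)$, the lemma follows.
\end{proof}

\subsection{Completing the induction}

\begin{proof}[Proof of Proposition \ref{prop:diagrams}]
Fix $\Delta$ as in Lemma \ref{lem:tracks}. Put $t'=t/Q$ and $t''=t'/Q(t')\ge t/Q^2$. Iterating $t\mapsto t'$ leads below $r_0$ in finitely many steps. So by induction we may assume that
\[ W(t'',t']\le q^3\bigl(\ell+W(t',\infty)\bigr), \]
which is trivial when $t'<r_0$. At least $\log_2Q(t')\ge e^q$ of the numbers $s_j=2^{-j}t'$ lie in $[t'',t']$. A cell of rank $r$ contributes at most $2r$ to $\sum_js_jm(s_j)$, so this sum is at most $2W(t'',\infty)$. Hence some $s=s_j$ satisfies
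\[ s\,m(s)\le q^4e^{-q}\bigl(\ell+W(t',\infty)\bigr)\le q^4e^{-q}\bigl(\ell+W(s,t]+W(t,\infty)\bigr). \]
Insert this in Lemma \ref{lem:tracks} and absorb the small multiple of $W(s,t]$. This gives \eqref{eq:iso}. If the rank is at most $t$, we then have $sm\le q^8e^{-q}\ell$, and Lemma \ref{lem:tracks} gives \eqref{eq:good}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:groups}]
Let $i\le t<i+1$. In each part we take a reduced diagram of rank at most $t$, straighten it at a good scale $s$, and apply Lemma \ref{lem:bands}. We have $W(s,t]\le q^3\ell$. Moreover,
\begin{equation}\label{eq:junk}
\delta(m+1)\le\varepsilon\ell\qquad\text{if }\ell\ge t/q^4 .
\end{equation}
If $\ell<t/q^4$, the diagram has rank at most $t/q$. In that case (b) and (c) follow from the same statements for $G(t/q)$. So we may assume \eqref{eq:junk} in those parts.

(a) We use induction on the length $\ell$ of an admissible path $\gamma$. The case $\ell\le t$ is trivial. Otherwise take a disc diagram whose boundary is $\gamma$, followed by an $H$-side if $\gamma$ is not closed. Map it to the Cayley graph of $G(t)$. By (a) for $G(s)$, straightening changes $I(\gamma)$ by at most $2q^4s\ell$. The boundaries of the removed cells are closed paths of length at most $nt$. Their values of $|I|$ sum to at most $n^2tW(s,t]\le n^2q^3t\ell$.

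Consider the $1$-chain formed by $\partial\Sigma$ without the $H$-side. For each band with no foot on the $H$-side, subtract the closed path formed by its feet and geodesics for its extreme rungs. For each band with exactly one foot on the $H$-side, subtract its other foot, prolonged to $H$ at both ends by paths of length $O(\delta)$. For a band of length $a$, the subtracted path has $|I|=O(\delta(a+\delta))$. In the first case this is because it splits into $O(1+a/\delta)$ loops of length $O(\delta)$. In the second case $|\phi|=O(\delta)$ along it. These contributions total $O(\delta q^3\ell)\le t\ell$.

The remaining chain has $O(\delta(m+1))\le\ell/2$ edges. It is a cycle if $\gamma$ is closed, and otherwise its boundary lies in $H$. So it is a sum of admissible paths of total length at most $\ell/2$. By induction,
\[ |I(\gamma)|\le2q^4s\ell+n^2q^3t\ell+t\ell+\tfrac12q^4t\ell\le q^4t\ell . \]
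The rest of (a) follows from Lemma \ref{lem:criterion}.

(b) We use induction on $\ell=\|c\|+\|c'\|$. Take an annular diagram whose boundary components read shortest words for $c$ and $c'$, and in which a path between the base points has value $u$. Every path between the base points then has its value in $\langle c\rangle u$.

Form the union of $\partial\Delta$, the cells of rank greater than $s$, and the bands. Let $U_0,\dots,U_k$ be those of its components which contain a non-contractible loop, in their natural order. Between $U_{j-1}$ and $U_j$ lies an annulus whose boundary curves consist of uncovered edges and extreme rungs. The values of these two curves are conjugate to $c$. If $\ell_j$ is the sum of their lengths, then $\sum_j\ell_j=O(\delta(m+1))\le\ell/2$. By induction, some path crossing the $j$-th annulus has a value of length at most $q^5\ell_j$. Join these paths to each other and to the base points inside the sets $U_j$, using edges of $\partial\Sigma$ and extreme rungs. This adds length at most $|\partial\Sigma|+O(\delta(m+1))\le q^4\ell$. The total is at most $q^5\ell$.

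(c) Take a disc diagram with $H$-sides $h,h'$ and with $\ell=\|c\|+\|c'\|$. Consider a band joining the two $H$-sides. By quasiconvexity, prolonging its extreme rungs gives a relation $h_1c_1h_1'c_1'=1$ in $G(s)$, with $h_1,h_1'\in H$ and $\|c_1\|,\|c_1'\|=O(\delta)$. In $G(t)$ we have $c_1\in HcH$, so $c_1\notin H$. By (c) for $G(s)$, the band has length $O(q^5\delta)$.

Outside the feet of bands from $\hat h$ to itself, the side $\hat h$ therefore has at most
\[ \ell+nW(s,t]+O(q^5\delta(m+1))\le q^4\ell \]
edges. Replace the arc spanned by each outermost band from $\hat h$ to itself by the outer rung of that band. This shows that $\|h\|\le q^5\ell$ in $G(t)$.
\end{proof}

\subsection{The free subgroup}

\begin{corollary}\label{cor:H}
The free group $H$ embeds in $G$ as a malnormal subgroup, and $y\notin H$ in $G$.
\end{corollary}

\begin{proof}
A relation $h=1$ or $yh=1$ in $G$, with $h\in H$, has a reduced diagram with $\ell\le1$. By \eqref{eq:rank} this diagram has no cells, so the relation holds in $G(0)$. Next, suppose that $c^{-1}hc\in H$ in $G$, with $c\notin H$. The same holds in some $G(t)$. Proposition \ref{prop:groups}(c) then bounds $\|h^j\|$ independently of $j$, so $h=1$.
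\end{proof}

\section{Random walks and simplicity}\label{sec:walks}

\subsection{A spectral gap}

\begin{lemma}\label{lem:gap}
Let a countable group $\Lambda\ge H$ act on a set $\Omega$. Suppose that all stabilizers in $H$ are cyclic or trivial, except possibly at one point, which is not fixed by $\Lambda$. Then for every non-degenerate random walk on $\Lambda$, the quantity $\sup_{z,z'\in\Omega}\Pr(X_kz=z')$ decays exponentially in $k$.
\end{lemma}

\begin{proof}
Let $\pi$ be the representation on $\ell^2(\Omega)$, and let $P$ average over a free basis of $H$ and its inverses. An exceptional point is fixed by $H$. Off this point the stabilizers are amenable, so there $P$ has norm at most $\sqrt3/2$, its norm in the regular representation \cite{Kes}. If $g\in\Lambda$ moves the exceptional point, it follows that $\|P^j\pi(g)P^j\|\to0$. So in all cases some finitely supported probability measure $\nu$ has $\|\pi(\nu)\|<1$.

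Let $\mu$ be the step distribution, and let $\mu'$ be the average of $\mu$ and the point mass at $1$. Some convolution power of $\mu'$ dominates a positive multiple of $\nu$. Hence $\pi(\mu')$ has spectral radius less than $1$, and $1$ is not in the spectrum of $\pi(\mu)$. The spectral radius of a positivity-preserving operator belongs to its spectrum. So the spectral radius of $\pi(\mu)$ is less than $1$.
\end{proof}

By Corollary \ref{cor:H}, the lemma applies to the action of $G$ on $G/H$. In particular,
\begin{equation}\label{eq:decay}
\sup_{c,d\in G}\Pr(X_k\in cHd)\le Ce^{-\alpha k}
\end{equation}
for some $C,\alpha>0$ depending on the walk. This also bounds the probability of any single value. Since a non-trivial element of $G$ has cyclic or trivial centralizer in $H$, the lemma applies as well to conjugation on $G\setminus\{1\}$.

\subsection{Almost sure torsion}

\begin{proof}[Proof of Theorem \ref{thm:A}(2)]
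We may assume that $1<p<2$. Write each step as a shortest non-empty word, and let $w_k$ be the concatenation of the first $k$ words. By the Marcinkiewicz--Zygmund law of large numbers, almost surely $|w_k|=\lambda k+o(k^{1/p})$ for a constant $\lambda>0$. On this event, every string of $j$ consecutive steps among the first $k$ has $\lambda j+o(k^{1/p})$ letters, uniformly.

Suppose that $k$ is large and $w_k$ is not generic in $G$. Shrink the offending subwords to whole steps. We obtain a string of $j\ge\sqrt k$ steps whose product lies in $cHd$ or equals $cv^{\pm1}d$. Here $v$ is the product of a disjoint, possibly empty, string of steps, and $\|c\|,\|d\|\le j/\sqrt{q(k)}$. There are $O(k^4)$ choices of strings, and for each of them $e^{o(j)}$ choices of $c,d$. By independence and \eqref{eq:decay}, the probability that some such relation holds is $O(k^4e^{-\alpha\sqrt k/2})$. This is summable. So almost surely $w_k$ is generic for all large $k$, and \eqref{eq:law} applies.
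\end{proof}

\subsection{Simplicity}

\begin{proposition}\label{prop:simple}
The group $G$ is simple.
\end{proposition}

\begin{proof}
Let $N$ be a normal subgroup, let $1\ne c\in N$, and let $g\in G$. We find a generic word representing an element of $gN$. Then $g^n\in N$ by \eqref{eq:law}. Since $G$ is generated by $n$-th powers, this gives $N=G$.

Choose $\xi_i\in S$ and $e_i\in\{-1,0,1\}$ uniformly and independently, and put $\xi_i'=\xi_ic^{e_i}$. Both $(\xi_i)$ and $(\xi_i')$ define non-degenerate walks on $G$. The pairs $(\xi_i',\xi_i)$ define a non-degenerate walk on the subgroup of $G\times G$ generated by the diagonal and $(c,1)$. This subgroup acts on $G$ by $(a,b)z=azb^{-1}$. Lemma \ref{lem:gap} applies to this action, with the diagonal copy of $H$ and the exceptional point $1$.

Write all steps as words of one fixed length, and consider
\[ w=g\,\xi_1'\cdots\xi_k'\,\xi_k^{-1}\cdots\xi_1^{-1}\in gN . \]
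If $w$ is not generic, there is a relation $u\in aHb$ or $u=av^{\pm1}b$. Here $u,v$ are disjoint strings of steps of $w$, the string $u$ has $j\ge\sqrt k$ steps, and $\|a\|,\|b\|=o(j)$. As in the previous proof, it suffices to show that each such relation has probability exponentially small in $j$, uniformly in $a,b$.

The ends of $u$ and $v$ cut $\{1,\dots,k\}$ into at most five intervals. One of those used by $u$ has at least $j/10$ indices. Let $X$ and $X'$ be the products of the $\xi_i$ and of the $\xi_i'$ over this interval, and condition on all other indices. Each of $X,X'$ occurs at most once in the relation. If only one occurs, \eqref{eq:decay} applies. Otherwise, with new constants $a,b,b'$, the relation has one of the forms
\[ X'aX=b\qquad\text{or}\qquad X'aX^{-1}\in bHb'. \]
Halve the interval to write $X=AB$ and $X'=A'B'$. Let $(B_1,B_1')$ and $(B_2,B_2')$ be independent copies of $(B,B')$. By the Cauchy--Schwarz inequality, it suffices to bound the probability that the relation holds for both copies with the same $(A,A')$.

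In the first form this gives $A(B_2B_1^{-1})A^{-1}=a^{-1}B_2'^{-1}B_1'a$. The event $B_1=B_2$ is exponentially unlikely. Given copies with $B_1\ne B_2$, so is the last equation, by Lemma \ref{lem:gap} for conjugation.

In the second form put $z_l=B_l'aB_l^{-1}$. The event $z_1=z_2$ is exponentially unlikely, by Lemma \ref{lem:gap} for the walk of pairs. The two relations imply that $z_1z_2^{-1}$ fixes the coset $A'^{-1}bH$. By malnormality, a non-trivial element fixes at most one coset. So given copies with $z_1\ne z_2$, we can apply \eqref{eq:decay} to $A'$.
\end{proof}

\section{Growth and uniform measures on Cayley balls}\label{sec:balls}

Fix a finite symmetric generating set $Y$ of $G$. We may assume that $1\in Y$, so that $Y^x$ is the ball of radius $x$. Represent the letters of $Y$ by $S$-words of one common length, and regard $Y$-words as $S$-words. Constants may now depend on $Y$. Put
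\[ f(x)=\log\#Y^x,\qquad \omega=\lim_{x\to\infty}f(x)/x . \]
The function $f$ is subadditive, so $f(x)\ge\omega x$. Since $H\le G$, we have $\omega>0$. We call a word \emph{$\sigma$-aperiodic} if it is $(\sigma,q(\sigma))$-aperiodic in $G$.

To show that most elements of a ball are generic, we need a rate of convergence for $f(x)/x$ and a growth gap for $H$. Both come from the fact that relators of high rank do not identify aperiodic words.

\subsection{Aperiodic bigons}

\begin{lemma}\label{lem:bigon}
Let $\sigma$ be large, and let $p,p'$ be $\sigma$-aperiodic words which are equal in $G$. Then they are equal in $G(\sigma Q(\sigma)^3)$. In particular, as paths from $1$ in $G$, they lie within $\sigma Q(\sigma)^4$ of each other.
\end{lemma}

\begin{proof}
Let $t$ be the least integer such that $p=p'$ in $G(t)$, and suppose that $t>\sigma Q(\sigma)^3$. Then $t/Q^2\ge\sigma$, so subwords of $p^{\pm1}$ and $p'^{\pm1}$ qualify as aperiodic sides. By the Morse lemma, $p$ and $p'$ lie within $b=q^8t$ of each other in $G(t)$.

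We claim that each subpath $p_1$ of $p$ of length $\lceil q^4b\rceil$ comes within $\varepsilon t$ of $p'$ in $G(t)$. Join its ends to $p'$ by paths of length at most $b$. This gives a quadrilateral with $\ell_0\le2b$ and, by \eqref{eq:qg}, with $\ell\le q^{O(1)}t$. Take a reduced diagram for it and bands at a good scale $s$. By \eqref{eq:good}, we have $W(s,t]=O(q^2b)$ and $\delta(m+1)\le\varepsilon t$.

The side $\hat p_1$ has length at least $q^3b$. Bands to cells and to ordinary sides cover only $O(q^2b)$ of it. A band from $\hat p_1$ to itself has length at most $q^{O(1)}s$, because $\hat p_1$ follows $p_1$ within $O(q^2\delta)$ and $p_1$ satisfies \eqref{eq:qg} in $G$. Such bands and the uncovered edges account for at most $\varepsilon t$. Hence some band joins $\hat p_1$ to the opposite side, which proves the claim.

By the claim, the bigon can be cut into quadrilaterals with $\ell_0\le\varepsilon t$ and $\ell\le q^{O(1)}t$. By \eqref{eq:good}, their reduced diagrams have no cell of rank $t$. So $p=p'$ in $G(t-1)$, a contradiction. The last assertion follows from the Morse lemma.
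\end{proof}

\begin{lemma}\label{lem:blocks}
Let $b\to\infty$, and let $k,\sigma$, $E\ge1$ and $\theta\ge\omega$ depend on $b$ in such a way that
\[ f(x)\le\theta x+E\ \ (x\le b),\qquad E+\log(kb)=o(\sigma),\qquad \sigma Q(\sigma)^4=o(b). \]
Let $p=p_1\cdots p_k$, where the blocks $p_i$ are independent. Suppose that $p_i$ is uniform in a set of at least $e^{\theta b_i-E}$ words over $Y$, of length $b_i\in[b/3,b]$, with distinct values in $G$. Then:
\begin{enumerate}
\item each element of $G$ is the value of at most $\exp O(k\sigma Q(\sigma)^4)$ outcomes which are $\sigma$-aperiodic;
\item $p$ is $\sigma$-aperiodic with probability at least $1-e^{-\alpha\sigma}$, for a constant $\alpha>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Fix one such outcome. By Lemma \ref{lem:bigon}, each block endpoint of any other lies within $\sigma Q(\sigma)^4$ of one of its $O(kb)$ vertices. The block endpoints determine the outcome.

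(2) If $p$ is not $\sigma$-aperiodic, choose offending subwords $u,v$ with $u$ shortest. Every proper subword of $u$ is then $\sigma$-aperiodic. Trimming both to whole $Y$-letters, we obtain a relation $u=cv^{\pm1}d$. Here $u$ is $\sigma$-aperiodic, its $Y$-length $x$ is at least a constant multiple of $\sigma$, and $\|c\|,\|d\|=o(x)$. For given $x$ there are $e^{o(x)}$ choices of the positions and of $c,d$. It suffices to bound the probability for each choice by $e^{-\omega x/20}$.

Suppose that $x\le3b$. Some block $p_i$ meets $u$ in a piece of length at least $x/11$. Condition on the other blocks, and cut $p_i$ at the ends of $u$ and $v$ into at most five pieces. By the relation, the values of the other pieces determine the value of this piece, and hence determine $p_i$. So at most $e^{\theta(b_i-x/11)+4E}$ choices of $p_i$ are possible. The probability is at most $e^{5E-\omega x/11}$.

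Suppose that $x>3b$. The blocks contained in $u$ have total length at least $x/3$. Given the other blocks, their concatenation must be $\sigma$-aperiodic and have a prescribed value. By (1), applied to these blocks, the probability is at most $\prod_ie^{o(b)-\theta b_i}\le e^{-\omega x/4}$.
\end{proof}

\subsection{The growth of $G$}

\begin{lemma}\label{lem:rate}
We have $f(x)=\omega x+O(x/\log^3x)$.
\end{lemma}

\begin{proof}
Put $D(x)=f(x)/x-\omega\ge0$, so that $D(kx)\le D(x)$ for positive integers $k$. Let $j$ be large, let $\rho=2^j$, and let $K=2^{\lfloor\sqrt j\rfloor}$. One of the numbers $b_0=\rho K^l$, $0\le l<\lfloor\sqrt j\rfloor$, satisfies
\[ D(b_0)-D(Kb_0)\le D(\rho)/\lfloor\sqrt j\rfloor . \]
Put $b=Kb_0$, which divides $\rho^2$. Put also $\theta=f(b)/b$ and $\eta=j^{-1/2}D(\rho)+j^{-5}$. For $x\le b$ we have $f(x)\le\lceil x/b_0\rceil f(b_0)\le\theta x+2\eta b$.

Apply Lemma \ref{lem:blocks} with $E=2\eta b$, $\sigma=j^{1/10}\eta b$ and $k=\rho^4/b$, letting each block represent a uniform element of $Y^b$. Note that $Q(\sigma)=O(\log j)$. The two parts of that lemma give $f(\rho^4)\ge kf(b)-kj^{1/4}\eta b$. Therefore
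\[ D(\rho^2)-D(\rho^4)\le D(b)-D(\rho^4)\le j^{-1/4}D(\rho)+j^{-4}. \]
Summing this over $j,2j,4j,\dots$ gives $D(2^{2j})=O(j^{-1/4}D(2^j)+j^{-4})$. Hence $j^3D(2^j)$ stays bounded as $j$ runs through the powers of two. For general $x$, choose such a $j$ with $x^{1/4}\le2^j\le x^{1/2}$ and use $f(x)\le\lceil x/2^j\rceil f(2^j)$.
\end{proof}

\subsection{The growth of $H$}

\begin{lemma}\label{lem:morse}
There is an integer $C\ge1$ such that every $Y$-geodesic in $G$ with endpoints in $H$ lies within $Y$-distance $C$ of $H$.
\end{lemma}

\begin{proof}
Let $d$ be the $Y$-metric. Let $x$ be a vertex of such a geodesic at maximal distance $a$ from $H$, and suppose that $a$ is large. Define $x_\pm$ and the three-sided path $\gamma$ as in Lemma \ref{lem:criterion}, and close $\gamma$ by an $H$-side $h$. By \eqref{eq:rank}, a reduced diagram for this loop has rank at most $t=q(a)^4a$. Take bands at a good scale, so that $\delta(m+1)\le\varepsilon a$. By the Morse lemma, straightening moves each side of $\gamma$ by $O(\delta)$. Let $\hat\gamma$ be the straightened path, and let $\hat x$ be a vertex of its middle side within $O(\delta)$ of $x$.

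Call a vertex of $\hat\gamma$ \emph{low} if it is an endpoint of $\hat\gamma$ or has a partner on $\hat h$. Low vertices are $O(\delta)$-close to $H$. Let $z_-$ and $z_+$ be the last low vertex before $\hat x$ and the first one after it. They are joined by at most two rungs and an arc of $\hat h$. By planarity, every band leaving this arc goes to a cell or returns to the arc. Bands of the first kind have length $O(q^4\delta)$, by Lemma \ref{lem:clean}(ii). Those of the second kind can be bypassed by their outer rungs. Hence $d(z_-,z_+)\le\varepsilon a$.

On the other hand, $d(x_\pm,z_\pm)\le d(x_\pm,x)-a+O(\delta)$. If $z_\pm$ is on the middle side, this holds because $d(x,z_\pm)\ge a-O(\delta)$. If it is on an outer side, it holds because that side has length at most $a$ and $d(x_\pm,x)=2a$. Thus $d(z_-,z_+)\ge2a-O(\delta)$, a contradiction.
\end{proof}

The next proof adapts the insertion argument of Dal'Bo, Otal and Peign\'e \cite{DOP}.

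\begin{lemma}\label{lem:Hgap}
There is $\omega'<\omega$ such that $\#(H\cap Y^x)=O(e^{\omega'x})$.
\end{lemma}

\begin{proof}
Let $A_l$ be the set of elements of $H$ whose $Y$-length differs from $l$ by at most $2C$. Cut a geodesic for $h\in H\cap Y^x$ at the multiples of $l$. By Lemma \ref{lem:morse}, $h$ is a product of at most $x/l$ elements of $A_l$ and one element of $Y^{l+C}$. So the lemma holds if $\#A_l<e^{\omega l}$ for some $l$. Suppose instead that $\#A_l\ge e^{\omega l}$ for all $l$.

Let $N$ be large and put $k=2\lceil e^{\sqrt N}\rceil$. Consider the sequences $l_1,\dots,l_k\in[N,2N]$ in which $l_{2j-1}$ is a multiple of $4C+1$ and $l_{2j}=3N-l_{2j-1}$. There are at least $(N/(10C))^{k/2}$ of them. For each, consider the products
\[ h_1y\,h_2y\cdots h_ky,\qquad h_j\in A_{l_j}, \]
and write $h_jy$ as a $Y$-word of length $l_j+C'$, where $C'$ is a constant. Distinct sequences $(l_j)$ give distinct sequences $(h_j)$. By Lemma \ref{lem:rate}, we may apply Lemma \ref{lem:blocks} with $b=2N+C'$, $\theta=\omega$, $E=N/\log^2N$ and $\sigma=N/\log N$. So at least half of the products are $\sigma$-aperiodic.

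We claim that these have distinct values in $G$. By Lemma \ref{lem:bigon}, it suffices to recover $(h_j)$ from the value in $G(t)$, where $t=\sigma Q(\sigma)^3$. Note that $q^{O(1)}t=o(N)$. Put $g_j=h_1y\cdots h_{j-1}y$. The geodesic $[g_j,g_jh_j]$ in $G(t)$ has length at least a constant times $N$, and it lies within $q^5t$ of $g_jH$. Consecutive cosets $g_jH$ are distinct, since $y\notin H$. By Proposition \ref{prop:groups}(c), the $\rho$-neighbourhoods of two distinct cosets meet in a set of diameter $O(q^5\rho)$. Hence consecutive segments overlap by at most $q^{O(1)}t$. It follows that a geodesic from $1$ to the value of the product follows these segments in order, within distance $\rho=q^{O(1)}t$.

By the same intersection bound, the cosets $g_jH$ are distinct, and they are exactly the cosets whose $\rho$-neighbourhoods meet this geodesic in a set of diameter at least a small constant times $N$. So the value determines the sequence of cosets. Given $g_j$, the coset $g_{j+1}H=g_jh_jyH$ determines $h_j$, by malnormality. The value then determines $h_k$, and the claim follows.

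With $R=k(3N/2+C')$ we conclude that, for large $N$,
\[ f(R)\ge\tfrac32\omega Nk+\tfrac k2\log\tfrac N{10C}-\log2\ge\omega R+k . \]
But $R/\log^3R=O(k/\sqrt N)$. This contradicts Lemma \ref{lem:rate}.
\end{proof}

\subsection{Proof of the main theorems}

\begin{proof}[Proof of Theorems \ref{thm:A} and \ref{thm:B}]
The group $G$ is a two-generated quotient of $\Gamma$. It contains the free group $H$ by Corollary \ref{cor:H}, and it is simple by Proposition \ref{prop:simple}. If $\Gamma$ is a torsion-free cocompact lattice in $\mathrm{Sp}(2,1)$, then $G$ has property (T). Part (2) of Theorem \ref{thm:A} was proved in Section \ref{sec:walks}. It remains to prove part (1).

For each element of $Y^R$ choose a $Y$-word of length $R$ representing it, and let $p$ be uniform among these words. Put $E=R/\log^2R$ and $\sigma=R/Q(R)^5$. Apply Lemma \ref{lem:rate}, and then Lemma \ref{lem:blocks} with $k=1$ and $\theta=\omega$. They show that $p$ is $\sigma$-aperiodic with probability at least $1-e^{-\alpha\sigma}$.

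Suppose that $p$ is $\sigma$-aperiodic but not generic in $G$. Then it has a $Y$-subword of some length $x\ge\sigma$ whose value lies in $cHd$, with $\|c\|,\|d\|=o(x)$. By Lemma \ref{lem:Hgap}, there are at most $e^{\omega'x+o(x)}$ such values. For a fixed position of the subword, the parts before and after it take at most $e^{\omega(R-x)+2E}$ pairs of values. Since $\#Y^R\ge e^{\omega R}$, this case has probability at most $e^{-(\omega-\omega')\sigma/2}$ for large $R$.

Thus $p$ is generic with probability at least $1-e^{-R/\log R}$ for all large $R$. By \eqref{eq:law}, the proof is complete.
\end{proof}

\end{document}
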